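# The sharp threshold for exact recovery of a block-constant rating matrix at every erasure rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aditya, Dabeer and Dey found the threshold for recovering a random block-constant matrix with unknown clusters when a fixed fraction of its entries is observed. We find the sharp threshold for every observation rate and every finite channel, allowing polynomially many clusters. At low observation rates a second obstruction appears. It is governed by the cutoff rate when the clusters have exactly equal sizes, and by Gallager's random-coding exponent when their sizes are unknown. We also determine the success probability inside the critical window of the original theorem, and improve the polynomial-time guarantee.

## 1. Model and previous results

Fix an alphabet $\mathsf A$ of size $q\ge2$ and a strictly positive distribution $Q$ on it. Fix a channel $W(y|\alpha)$ with finite output alphabet and pairwise distinct rows. Zero transition probabilities are allowed, and outputs that never occur are discarded.

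Rows and columns carry unknown labels $z:[m]\to[r]$ and $w:[n]\to[t]$, with cluster sizes $m_k$ and $n_l$. The matrix $B\in\mathsf A^{r\times t}$ has i.i.d. entries with law $Q$, and the rating matrix is $X_{ij}=B_{z(i)w(j)}$. Each cell is independently observed with probability $\rho$, in which case $Y_{ij}\sim W(\cdot|X_{ij})$. Otherwise it is erased.

We use two notions of *admissible* labeling, corresponding to Theorems 1 and 4 of [1].

* **(E)** The sizes are equal: $m_k=m/r$ and $n_l=n/t$. Here we put $L=1$.
* **(U)** The sizes are unknown, subject to $m_kr/m,\ n_lt/n\in[1/L,L]$ for a fixed $L>1$.

The best previous results that I know are the following.

1. **Fixed $\rho$.** For $m\asymp n$ and the binary symmetric channel BSC($p$) in setting (E), Aditya, Dabeer and Dey [1] locate the threshold at block size $(1+o(1))\ln(mn)/\ln(1/p_1)$, where $p_1=1-\rho+2\rho\sqrt{p(1-p)}$. For unequal sizes, their sufficient condition uses the smallest block and their necessary condition uses the largest.

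2. **Vanishing $\rho$.** Xu et al. [3] study cluster recovery for the BSC with $m=n$ and clusters of size $K$. They prove impossibility when $nK^2\rho^2$ is small. Their sufficient conditions are:
   * $nK\rho^2\ge C\ln n$, without noise and in exponential time;
   * $K\rho\ge C\ln n$ and $n\rho\ge C\ln^2n$, in polynomial time, assuming a conjecture;
   * $n\rho\ge Cr^2\ln^2n$, in polynomial time.

   Nearest-neighbor clustering works when $n\rho^2\ge C\ln n$ [2, 3].

3. **Orders of magnitude.** Gao et al. [4] obtain squared error of order $(rt+m\ln r+n\ln t)/\rho$, which concerns approximate recovery. For Gaussian noise, clustering thresholds are known up to logarithmic factors for biclustering [5] and for one-sided clustering with missing data [6].

4. **Sharp constants.** These are known in related models with a bounded or slowly growing number of clusters [7–11].

## 2. Results

All of $m,n,r,t,\rho$ may vary. Except in Theorem 4 we assume

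$$r,t\to\infty,\qquad \ln r=o(t),\quad \ln t=o(r),\qquad \ln m=o(n),\quad \ln n=o(m).\tag{A}$$

For $m=n$ and $r=t$, this says only that $r\to\infty$. We write "w.h.p." for "with probability $1-o(1)$".

Fix a sequence of admissible cluster sizes. Recovery is *achievable* if an estimator that knows only that the sizes are admissible succeeds w.h.p., uniformly over labelings with the given sizes. It is *impossible* if every estimator succeeds with probability $o(1)$ under some prior on admissible labelings whose sizes are within 1 of the given ones. For impossibility in (U), we assume that all sizes within 1 of the given ones are admissible.

For $0\le s\le1$ put

$$\kappa(s)=1-\sum_y\Big(\sum_\alpha Q(\alpha)W(y|\alpha)^{1/(1+s)}\Big)^{1+s},\qquad \kappa=\kappa(1).$$

Thus $\kappa(s)=1-e^{-E_0(s)}$, where $E_0$ is Gallager's function [12]. The function $\kappa(s)$ is continuous and nondecreasing, and vanishes only at $0$. Define

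$$
\rho_c=\begin{cases}
\displaystyle\max\Big\{\frac{\ln m}{\kappa n},\ \frac{\ln n}{\kappa m}\Big\}&\text{in (E)},\\[3mm]
\displaystyle\max\Big\{\min_{0<s\le1}\frac{\ln m+s\ln r}{\kappa(s)\,n},\ \min_{0<s\le1}\frac{\ln n+s\ln t}{\kappa(s)\,m}\Big\}&\text{in (U)}.
\end{cases}
$$

The second value lies between the first and twice the first.

Let $\lambda=\rho mn/(rt)$ be the mean number of observations per block. Let $e(S)$ be the Bayes error probability for the value of a known block of $S$ cells. An oracle that knows both partitions recovers $X$ with optimal probability

$$P_{\rm or}=\prod_{k,l}\big(1-e(m_kn_l)\big).$$

**Theorem 1 (clustering threshold).** Assume (A) and fix $\delta\in(0,1)$.

1. If $\rho\ge(1+\delta)\rho_c$ and $\lambda\to\infty$, exact recovery of both partitions is achievable. Consequently $X$ is recovered with probability $P_{\rm or}-o(1)$.
2. If $\rho\le(1-\delta)\rho_c$, exact recovery of $X$ is impossible. If also $\lambda\to\infty$, so is exact recovery of both partitions.

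For the full threshold, put

$$\chi=\max_{\alpha\ne\beta}\ \inf_{0<u<1}\sum_yW(y|\alpha)^{1-u}W(y|\beta)^u,\qquad I=-\ln(1-\rho+\rho\chi),$$

and let $\theta$ be the solution of $\sum_{k,l}e^{-\theta m_kn_l}=1$.

**Theorem 2 (main theorem).** Assume (A) and fix $\delta\in(0,1)$. Suppose $I$ is bounded, which is automatic unless the channel is noiseless. Exact recovery of $X$ is

* achievable if $\rho\ge(1+\delta)\rho_c$ and $I\ge(1+\delta)\theta$;
* impossible if $\rho\le(1-\delta)\rho_c$ or $I\le(1-\delta)\theta$.

**Example.** Take the BSC with uniform $Q$, setting (E), $m=n$, and clusters of size $K$ with $\sqrt{\ln n}\ll K\ll n$. The sharp threshold is

$$\rho^*=\frac{2}{(\sqrt{1-p}-\sqrt p)^2}\,\max\Big\{\frac{\ln(n/K)}{K^2},\ \frac{\ln n}{n}\Big\}.$$

At $K=\sqrt n$ this is order $n\ln n$ observations, with the exact constant. The best sufficient condition in [3] needs order $n^{5/4}\sqrt{\ln n}$ observations, even without noise.

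In (U) the minimum need not be at $s=1$. For the noiseless channel with uniform $Q$ we have $\kappa(s)=1-q^{-s}$, and $s=1/2$ beats $s=1$ when $q=100$ and $r=m^{1/4}$.

**Corollary 3 (critical window).** Take BSC($p$) with $0<p<1/2$, uniform $Q$, setting (E), and $\limsup\rho<1$. Put $S=mn/(rt)$, $v=2\rho\sqrt{p(1-p)}/p_1$ and $b_p=\sqrt{p/(1-p)}$. Under the hypotheses of Theorem 1(1), the optimal worst-case probability of recovering $X$ is

$$\exp\Big(-\frac{1+b_p}{2(1-b_p)}\cdot\frac{rt\,p_1^S}{\sqrt{2\pi vS}}\Big)+o(1).$$

For fixed $\rho$, the transition of [1] therefore occurs at $S\ln(1/p_1)=\ln(mn)-\frac32\ln\ln(mn)+O(1)$.

**Theorem 4 (polynomial time).** There is a constant $C_0=C_0(Q,W,L)$ with the following property. Suppose $r,t\to\infty$, $t\ge C_0\ln r$ and $r\ge C_0\ln t$. Suppose also that either

* (a) $\rho n\ge C_0(t+\ln m)$ and $\rho m\ge C_0(r+\ln n)$, or
* (b) $\rho^2n\ge C_0\ln m$ and $\rho^2m\ge C_0\ln n$.

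Then a polynomial-time algorithm recovers both partitions w.h.p., and hence recovers $X$ with probability $P_{\rm or}-o(1)$.

In the square case, (a) reads $\rho\ge C\max\{1/K,(\ln n)/n\}$. This removes both the conjecture and a factor $\ln n$ from the guarantee in [3]. Part (b) is the argument of [1, 2]. It is included to show that the sharp results above are attained efficiently when $\rho$ is fixed.

**Limitations.** The estimator in Theorems 1 and 2 uses exhaustive search, and I do not claim a polynomial-time algorithm at the threshold in general. I also do not determine the threshold for the partitions alone when $\lambda$ is bounded.

**Method.** We pass from approximate to exact recovery, as is usual for block models [7]. Here the entropy of the labels can be comparable to the total number of observations, so we cannot initialize from a negligible part of the data. We instead compare the truth with all competitors at once. A list-decoding bound controls the number of competitors. A separate estimate shows that refitting the block values gains almost nothing.

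## 3. Preliminaries

### Constants and scores

Set

$$h=\tfrac15\Big(1-\sum_\alpha Q(\alpha)^2\Big),\quad \varepsilon=\min\Big\{\frac{\delta\kappa}{12},h\Big\},\quad \varepsilon_0=\frac{\varepsilon^2}{4q},\quad H=\lceil1/\varepsilon_0\rceil,\quad \kappa_1=\kappa-3\varepsilon.$$

For $\tau>0$ let $\ell(\alpha,y)=\ln(W(y|\alpha)+\tau)$, and let $\ell=0$ on erased cells. Changing $\alpha$ changes $\ell$ by at most $M=\ln(1+1/\tau)$. Put

$$d(\alpha,\beta)=1-\sum_yW(y|\alpha)e^{(\ell(\beta,y)-\ell(\alpha,y))/2},$$

$$F(s)=\sum_{\alpha,y}Q(\alpha)W(y|\alpha)\Big(\sum_\beta Q(\beta)e^{(\ell(\beta,y)-\ell(\alpha,y))/(1+s)}\Big)^s.$$

As $\tau\to0$, $d(\alpha,\beta)$ tends to $1-\sum_y\sqrt{W(y|\alpha)W(y|\beta)}$, whose mean under $Q\otimes Q$ is $\kappa$. Also $F(s)\to1-\kappa(s)$ uniformly on $[0,1]$, since the terms with $W(y|\alpha)>0$ are jointly continuous in $(\tau,s)$. Fix $\tau$ so small that

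$$d_*:=\min_{\alpha\ne\beta}d(\alpha,\beta)>0,\qquad \mathbb E_{Q\otimes Q}\,d\ge\kappa-\varepsilon,\qquad F(s)\le1-\kappa(s)+\varepsilon.$$

Then $0\le d\le1$ and $d(\alpha,\alpha)=0$.

For arrays, $d$ and $\ell$ denote sums over cells. For example, $\ell(X')=\sum\ell(X'_{ij},Y_{ij})$. Let $X'$ be a fixed array on a set $T$ of cells. Markov's inequality applied to $e^{(\ell(X')-\ell(X_T))/2}$ gives, for every real $v$,

$$\mathbb P\big(\ell(X')-\ell(X_T)\ge-v\mid X\big)\le\exp\big(v/2-\rho\,d(X_T,X')\big).\tag{1}$$

### Regularity

The *row words* of a triple $(z,w,B)$ are $x_k=(B_{k,w(j)})_{j\le n}$. Column words are defined similarly. Types are empirical distributions, compared in $\ell_1$ norm.

The triple is *regular* if any two row words with different labels have joint type within $\varepsilon_0$ of $Q\otimes Q$, and the same holds for column words. In that case, writing $\operatorname{Ham}$ for Hamming distance,

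$$d(x_k,x_{k'})\ge\kappa_1n,\qquad \operatorname{Ham}(x_k,x_{k'})\ge4hn\qquad(k\ne k').\tag{2}$$

**Lemma 1.** Let $z,w$ be admissible. Suppose the entries of $B$ are independent, with laws tending uniformly to $Q$. Then w.h.p. all pairs and triples of row words with distinct labels have joint types within $o(1)$ of the product law. The same holds for columns.

*Proof.* Each frequency is a weighted sum of independent indicators, and the weights satisfy $\sum_l(n_l/n)^2\le L/t$. By Hoeffding's inequality it deviates from its mean by more than $\zeta$ with probability at most $2e^{-2\zeta^2t/L}$. Choose $\zeta\to0$ with $\zeta^2t/\ln r\to\infty$, and take a union bound over $O(r^3)$ frequencies. ∎

The next lemma is a Johnson-type list bound.

**Lemma 2.** Let $x_1,\dots,x_r$ be the row words of a regular triple, and let $c\in\mathsf A^n$ have type within $\varepsilon$ of $Q$. At most $H$ labels $k$ satisfy $d(x_k,c)<\kappa_1n$. The same holds for $d(c,x_k)$.

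*Proof.* On $\mathbb R^{[n]\times\mathsf A}$ use the standard inner product divided by $n$. Put

$$v_k(j,\alpha)=\mathbf 1\{x_{kj}=\alpha\}-Q(\alpha),\qquad f(j,\alpha)=d(\alpha,c_j).$$

Then $\|f\|^2\le q$ and $\|v_k\|^2\le2$. Regularity gives $|\langle v_k,v_{k'}\rangle|\le2\varepsilon_0$ for $k\neq k'$.

We have $d(x_k,c)/n\ge\langle v_k,f\rangle+\kappa-2\varepsilon$, so each label in question has $\langle v_k,f\rangle<-\varepsilon$. If there are $N$ such labels, Cauchy–Schwarz applied to the sum of their vectors gives

$$N^2\varepsilon^2\le q(2N+2\varepsilon_0N^2).$$

Hence $N\le4q/\varepsilon^2\le H$. The other order is identical. ∎

## 4. Proof of Theorem 1(1)

A *candidate* is a regular triple $(z',w',B')$ with admissible labelings. Its matrix is $X'$ and its row words are $x'_k$. **The estimator outputs the partitions of a candidate that maximizes $\ell(X')$.**

In both settings the hypothesis on $\rho$ gives

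$$\ln m\le(\kappa_1-\delta\kappa/4)\rho n,\qquad \ln n\le(\kappa_1-\delta\kappa/4)\rho m.\tag{3}$$

Together with $\lambda\to\infty$, this implies $m+n+rt=o(\rho mn)$.

Let $B^\circ$ maximize the score separately on each true block, with ties broken by a fixed rule. Let $X^\circ$ be the matrix of $(z,w,B^\circ)$. The entries of $B^\circ$ are independent. By (1), each differs from the corresponding entry of $B$ with probability at most $qe^{-d_*\lambda/L^2}=o(1)$. By Lemma 1, both $(z,w,B)$ and $(z,w,B^\circ)$ are candidates w.h.p.

Whenever we condition on $B$ below, we take $(z,w,B)$ regular.

### Step 1. The maximizer is approximately correct

Condition on $B$. We count the candidates with $d(X,X')\le\Delta$.

Call row $i$ *far* if $d(X_i,X'_i)\ge\kappa_1n$. There are at most $\Delta/(\kappa_1n)$ far rows. By Lemma 2, the other rows of any one true cluster use at most $H$ candidate labels. We can therefore specify $z'$ by giving:

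* a list of at most $H$ labels for each true cluster;
* for each row, a position in its list or the mark "far";
* the labels of the far rows.

This allows at most $(r+1)^{Hr}(H+1)^m\,r^{\Delta/(\kappa_1n)}$ choices. Columns are treated in the same way, and $B'$ has $q^{rt}$ choices. By (A), $r\ln r+t\ln t=o(rt)$. So the logarithm of the number of candidates is at most

$$o(\rho mn)+\frac{\Delta}{\kappa_1mn}(m\ln r+n\ln t).$$

Put $\bar n=\max(m,n)$. Using $\ln x\le x$ and (3), eventually

$$m\ln r+n\ln t\le\bar n\ln(rt)\le\bar n\ln\bar n+rt\le(1-\delta/5)\kappa_1\rho mn.$$

The count is thus at most $\exp\big(o(\rho mn)+(1-\delta/5)\rho\Delta\big)$.

Fix $\zeta>0$ and group the candidates by the integer part of $\rho\,d(X,X')$. By (1), the probability that some candidate with $d(X,X')\ge\zeta mn$ has $\ell(X')\ge\ell(X)$ is at most

$$\sum_{j\ge\lfloor\zeta\rho mn\rfloor}\exp\big(o(\rho mn)+(1-\delta/5)(j+1)-j\big)=o(1).$$

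Hence w.h.p. the maximizer has $\operatorname{Ham}(X,X')=o(mn)$.

Match a true label $k$ with a candidate label $k'$ if $\operatorname{Ham}(x_k,x'_{k'})<2hn$. By (2) this is a partial bijection. Permute the candidate's labels so that matched labels coincide. Then

$$\operatorname{Ham}(x_k,x'_{k'})\ge2hn\qquad(k\ne k').\tag{4}$$

Do the same for columns.

Call row $i$ *moved* if $z'(i)\ne z(i)$. Let $a$ and $b$ be the numbers of moved rows and columns. By (4), there is a deterministic sequence $\xi\to0$ such that w.h.p. the maximizer satisfies

$$a\le\xi m,\qquad b\le\xi n.\tag{5}$$

### Step 2. The cost of moving rows when the columns are correct

Fix $\eta>0$. Call a row label $k$ *disturbed* if $|z^{-1}(k)\,\triangle\,z'^{-1}(k)|>\eta m/r$. There are at most $2ar/(\eta m)$ disturbed labels.

A *row modification* consists of an admissible $z'$ and words $c_1,\dots,c_r\in\mathsf A^n$ with the following properties.

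* If $k$ is undisturbed, then $c_k=x_k$.
* If $k$ is disturbed, then $c_k$ is constant on the true column clusters, has type within $\varepsilon$ of $Q$, and satisfies $\operatorname{Ham}(c_k,x_{k'})\ge hn$ for all $k'\ne k$.

Its matrix $X^{\rm row}$ has $i$th row $c_{z'(i)}$. Put

$$\gamma_0=\min\{\delta\kappa/10,\ d_*h\},\qquad \gamma=\gamma_0/2.$$

These constants do not depend on $\eta$.

**Lemma 3.** In setting (U), w.h.p. replacing any row $X_i$ by any word $x_{k'}$ with $k'\ne z(i)$ lowers its score by at least $\gamma_0\rho n$.

*Proof.* Write $\nu=\rho n$. If $\ln r\le\delta\kappa\nu/8$, then (1)–(3) bound the failure probability by $o(1)+mr\,e^{\gamma_0\nu/2-\kappa_1\nu}=o(1)$.

Otherwise $\nu=O(\ln r)=o(t)$, so $\max_l\rho n_l\to0$. We use Gallager's argument [12], averaging over $B$. Let $s$ attain the row minimum in the definition of $\rho_c$. Comparison with $s=1$, using $r\le m$, shows that $\kappa(s)\ge\kappa/2$. Therefore

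$$\ln m+s\ln r\le\frac{\nu\kappa(s)}{1+\delta}\le\nu\big(\kappa(s)-\delta\kappa/4\big).$$

Fix $i$, let $\Lambda_{k'}$ be the change of score, and put $u=1/(1+s)$. The indicator that $\max_{k'\ne z(i)}\Lambda_{k'}\ge-\gamma_0\nu$ is at most $e^{\gamma_0\nu}\big(\sum_{k'\ne z(i)}e^{u\Lambda_{k'}}\big)^s$. By Jensen's inequality, its mean is at most

$$e^{\gamma_0\nu}r^s\,\mathbb E\Big[\big(\mathbb E[e^{u\Lambda_{k'}}\mid X_i,Y_i]\big)^s\Big].$$

The expression in square brackets is a product of independent factors, one for each column cluster. Suppose row $i$ has $N$ observations in cluster $l$. That factor equals 1 if $N=0$, has conditional mean $F(s)$ if $N=1$, and is always at most $e^{MN}$. Its mean is therefore

$$1-\rho n_l(1-F(s))+O\big((\rho n_l)^2\big).$$

The product of these means is at most $\exp(-\nu(\kappa(s)-\varepsilon)+o(\nu))$. Summing over $i$ bounds the failure probability by $\exp\big(\nu(\gamma_0+\varepsilon-\delta\kappa/4+o(1))\big)=o(1)$. ∎

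**Lemma 4.** In either setting, w.h.p. every row modification with $a$ moved rows satisfies

$$\ell(X^{\rm row})-\ell(X)\le-\gamma\rho na.$$

*Proof.* The case $a=0$ is trivial. Condition on $B$ and let $a\ge1$.

Call a moved row *far* if $d(X_i,c_{z'(i)})\ge\kappa_1n$, and *near* otherwise. By (2), a near row must enter a disturbed label. Every moved row has $d(X_i,c_{z'(i)})\ge d_*hn$.

The *skeleton* of a modification records the following for each disturbed label $k$: the label, the word $c_k$, the size $|z'^{-1}(k)|$, and the set of rows that stay in $k$ or enter it as near rows. By Lemma 2, this set lies in at most $H+1$ true clusters, which are determined by $k$ and $c_k$. Each disturbed label thus needs $O(t+m/r)$ bits. For given $a$, the number of skeletons is at most

$$\exp\big(O(a(1+rt/m))\big)=\exp\big(o(\rho n)\,a\big).$$

Let $\mathcal I$ be the set of all rows in (E), and the set of rows whose new label is disturbed in (U). Suppose $\mathcal I$ contains $a'$ moved rows, of which $a_1$ are far. Given the skeleton and $a_1$, there are at most $m^{a_1}$ possibilities for $(\mathcal I,X^{\rm row}_{\mathcal I})$:

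* In (E), choose the far rows in at most $\binom m{a_1}$ ways. The labels of all other rows are then known. Equal sizes determine the number of vacancies in each cluster, and these can be filled in at most $a_1!$ ways.
* In (U), the skeleton determines the number of vacancies in each disturbed cluster. List the $a_1$ rows that fill them.

By (3),

$$\rho\,d(X_{\mathcal I},X^{\rm row}_{\mathcal I})-a_1\ln m\ge\rho n\big(a_1\delta\kappa/4+(a'-a_1)d_*h\big)\ge\gamma_0\rho na'.$$

Apply (1) with $v=\gamma_0\rho n(a'-a/2)$ and take a union bound. Outside an event of probability at most $\sum_{a\ge1}(a+1)^2e^{-\gamma_0\rho na/5}=o(1)$, every modification satisfies

$$\ell(X^{\rm row}_{\mathcal I})-\ell(X_{\mathcal I})\le-\gamma_0\rho n(a'-a/2).$$

In (E) we have $a'=a$, and the lemma follows. In (U), Lemma 3 shows that the rows outside $\mathcal I$ contribute at most $-\gamma_0\rho n(a-a')$. Adding the two bounds completes the proof. ∎

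The same definitions and lemmas apply to columns.

### Step 3. Interactions and refitting

Set $d_1=d_*/(2L^2)$ and $\psi=24M/\gamma$. Now fix $\eta>0$ so small that

$$\eta\le\frac1{4L^3},\qquad 2L\eta\,e^{\psi+1}<\min\{d_1/2,\ d_1/M\}.\tag{6}$$

Consider admissible $(z',w')$ satisfying (5), with $D:=\rho(an+bm)>0$. Let $\mathcal R$ be the set of rows that are moved or whose true label is disturbed. Define $\mathcal C$ likewise for columns. Let $N_0$ be the number of observed cells in $\mathcal R\times\mathcal C$.

Call block $(k,l)$ undisturbed if both of its labels are. Let $T_{kl}$ and $T'_{kl}$ be its cell sets under the true and the new labelings. For a set $T$ of cells, the gain from refitting this block's value is

$$g_{kl}(T)=\max_{\alpha}\sum_{(i,j)\in T}\big(\ell(\alpha,Y_{ij})-\ell(B_{kl},Y_{ij})\big)\ge0.$$

Put $G=\sum_{(k,l)\text{ undisturbed}}\big(g_{kl}(T'_{kl})-g_{kl}(T_{kl})\big)$.

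**Lemma 5.** W.h.p., all such pairs $(z',w')$ satisfy $2MN_0\le\gamma D/3$ and $G\le\gamma D/3$.

*Proof.* Condition on $B$. By (3), the number of pairs with given $(a,b)$ is at most $(mr)^a(nt)^b\le e^{2D}$. Also $\sum_{(a,b)\ne(0,0)}e^{-D}=o(1)$. It therefore suffices to bound the failure probability for a fixed pair by $3e^{-3D}$.

We have $|\mathcal R|\le(1+2L/\eta)a$ and $|\mathcal C|\le(1+2L/\eta)b$. By (5), $\mathbb EN_0=o(D)$ uniformly. Hence, eventually,

$$\mathbb P(2MN_0>\gamma D/3)\le\exp\big(-4D+e^\psi\,\mathbb EN_0\big)\le e^{-3D}.$$

Now take an undisturbed block and omit its indices. Each of $T\setminus T'$ and $T'\setminus T$ has at most $2L\eta\,mn/(rt)$ cells. By (6), the core $T\cap T'$ has at least $mn/(2L^2rt)$ cells.

Call the block *fragile* if, on the core, the score of some wrong symbol minus the score of the true symbol is at least $-d_1\lambda$. By (1), this has probability at most $qe^{-d_1\lambda/2}$. Let $N^+$ and $N^-$ count the observations in $T'\setminus T$ and $T\setminus T'$. Set

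$$Z^\pm=N^\pm\,\mathbf 1\{\text{the block is fragile, or }N^\pm>d_1\lambda/M\}.$$

Then

$$g(T')-g(T)\le M(Z^++Z^-).$$

For a fragile block this holds because each observation changes $g$ by at most $M$. For any other block, $g(T')\le\max\{0,MN^+-d_1\lambda\}\le MZ^+$ and $g(T)\ge0$.

Fix a sign and omit it. The binomial variable $N$ is independent of the core and has mean $\mu\le2L\eta\lambda$. Using $\mathbf 1\{N>x\}\le e^{N-x}$, we get

$$
\begin{aligned}
\mathbb Ee^{\psi Z}-1&\le\big(qe^{-d_1\lambda/2}+e^{-d_1\lambda/M}\big)\,\mathbb E\big[e^{(\psi+1)N}-1\big]\\
&\le\big(qe^{-d_1\lambda/2}+e^{-d_1\lambda/M}\big)\,\mu\, e^{\psi+1}\exp\big(2L\eta\lambda e^{\psi+1}\big).
\end{aligned}
$$

By (6) and $\lambda\to\infty$, this is eventually at most $\mu$.

The variables $Z^+_{kl}$ depend on the disjoint sets $T'_{kl}$, so they are independent. The same holds for $Z^-_{kl}$ and the sets $T_{kl}$. For either sign, the cells counted by the variables $N$ are disjoint and lie in moved rows or columns, so $\sum\mu\le D$. Therefore

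$$\mathbb P\Big(M\sum Z^\pm>\gamma D/6\Big)\le e^{D-4D}.$$

Adding the three failure probabilities proves the lemma. ∎

### Step 4. Conclusion

Assume all the preceding high-probability events. Let $(z',w',B')$ be the maximizer, relabeled as in Step 1, and suppose that $D>0$.

For each disturbed row label put $c_k=(B'_{k,w(j)})_j$. This word differs from $x'_k$ in at most $b=o(n)$ positions. By regularity and (4), these words and $z'$ define a row modification $X^{\rm row}$. Define $X^{\rm col}$ symmetrically.

Let $B''$ equal $B$ on undisturbed blocks and $B'$ on all others. Let $X''$ be the matrix of $(z',w',B'')$. From the definitions:

* if $j\notin\mathcal C$, then $X''_{ij}=X^{\rm row}_{ij}$ and $X^{\rm col}_{ij}=X_{ij}$;
* if $i\notin\mathcal R$, then $X''_{ij}=X^{\rm col}_{ij}$ and $X^{\rm row}_{ij}=X_{ij}$.

Lemmas 4 and 5 now give

$$\ell(X'')-\ell(X)\le[\ell(X^{\rm row})-\ell(X)]+[\ell(X^{\rm col})-\ell(X)]+2MN_0\le-\tfrac23\gamma D.$$

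With sums over undisturbed blocks, we also have

$$\ell(X')\le\ell(X'')+\sum g_{kl}(T'_{kl}),\qquad \ell(X^\circ)\ge\ell(X)+\sum g_{kl}(T_{kl}).$$

Thus $\ell(X')-\ell(X^\circ)\le-\frac23\gamma D+G<0$. This contradicts maximality, because $X^\circ$ comes from a candidate. Hence $a=b=0$.

Finally, apply the Bayes rule in each recovered block. The result agrees with the oracle's estimate w.h.p. ∎

## 5. Proof of Theorem 1(2)

The proof combines a swapping argument, as in [14], with a lower bound on the random-coding error probability, in the spirit of [13].

By symmetry and passage to subsequences, assume that the row term attains the maximum in $\rho_c$. Extra erasures can be simulated, so we may take $\rho=(1-\delta)\rho_c$. Then $\nu:=\rho n\asymp\ln m$, and $\rho\to0$ by (A).

Fix $w$. Draw $z$ uniformly from the set $\mathcal Z$ of admissible labelings whose sizes are within 1 of the given ones. Reveal $w$ and $B$ to the estimator. Condition on $z$ and on a $B$ satisfying the conclusion of Lemma 1. The rows of $Y$ are then independent.

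### Estimates for one row

For $s\in[0,1]$ put $u=1/(1+s)$ and

$$V(y)=\sum_\alpha Q(\alpha)W(y|\alpha)^u,\qquad \phi(\alpha,y)=\ln\frac{W(y|\alpha)^u}{V(y)}.$$

The value $-\infty$ is allowed, and the finite values are bounded uniformly in $s$. We have $\sum_\alpha Q(\alpha)e^{\phi(\alpha,y)}=1$. Where $W>0$ we also have $We^{-s\phi}=V^{1+s}e^{\phi}$. Differentiating $\kappa(s)$ gives

$$J:=\kappa'(s)=\sum_{\alpha,y:\,W(y|\alpha)>0}Q(\alpha)V(y)^{1+s}e^{\phi(\alpha,y)}\phi(\alpha,y).$$

Take a row $i$ with label $k$. For any label $k'$, let $\Phi_{k'}=\sum_{j\text{ observed}}\phi(x_{k'j},Y_{ij})$. The likelihood ratio of label $k'$ to label $k$ is $e^{(1+s)(\Phi_{k'}-\Phi_k)}$.

For distinct $k,k',k''$,

$$\mathbb Ee^{-s\Phi_k+\Phi_{k'}}=e^{-\nu\kappa(s)+o(\nu)},\qquad \mathbb Ee^{-s\Phi_k+\Phi_{k'}+\Phi_{k''}}=e^{-\nu\kappa(s)+o(\nu)}.\tag{7}$$

To see this, note that a column with symbols $(\alpha,\beta)$ contributes the factor

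$$1-\rho+\rho\sum_yV(y)^{1+s}e^{\phi(\alpha,y)+\phi(\beta,y)}$$

to the first expectation. The sum over $y$ has mean $1-\kappa(s)$ under $Q\otimes Q$. Now use $\rho\to0$ and Lemma 1. The second identity follows in the same way from the joint types of triples.

Tilt the law of the row by $e^{-s\Phi_k+\Phi_{k'}}$. The cells remain independent. A cell with symbols $(\alpha,\beta)$ now shows $y$ with probability $(1+O(\rho))\rho V(y)^{1+s}e^{\phi(\alpha,y)+\phi(\beta,y)}$. Under this law, both $\Phi_k$ and $\Phi_{k'}$ have mean $\nu J+o(\nu)$ and variance $O(\nu)$. So for a suitable $\omega=o(\nu)$, the event

$$A_{i,k'}=\{|\Phi_k-\nu J|\le\omega,\ |\Phi_{k'}-\nu J|\le\omega\}$$

has tilted probability at least $1/2$. Undoing the tilt, and applying Markov's inequality to the second identity in (7), we obtain

$$
\begin{aligned}
\mathbb P(A_{i,k'})&=e^{-\nu(\kappa(s)+(1-s)J)+o(\nu)},\\
\mathbb P(A_{i,k'}\cap A_{i,k''})&\le e^{-\nu(\kappa(s)+(2-s)J)+o(\nu)}.
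\end{aligned}\tag{8}
$$

These estimates are uniform in $s$, the row and the labels. On $A_{i,k'}$, moving row $i$ to $k'$ multiplies the likelihood by at least $e^{-4\omega}=m^{-o(1)}$.

### Equal sizes

Take $s=1$, so that $\mathbb P(A_{i,k'})=m^{-1+\delta+o(1)}$. Let $N$ count the pairs $\{i,i'\}$ in different clusters for which both $A_{i,z(i')}$ and $A_{i',z(i)}$ occur. Then $\mathbb EN=m^{2\delta+o(1)}$.

Disjoint pairs give independent events. Two distinct overlapping pairs involve three independent rows. Hence

$$\operatorname{Var}N\le\mathbb EN+m^{3\delta+o(1)}=o\big((\mathbb EN)^2\big).$$

Thus $N\ge m^{\delta/2}$ w.h.p. Swapping any counted pair gives another member of $\mathcal Z$.

### Unknown sizes

Choose $s\in[0,1]$ to maximize $\nu\kappa(s)-s\ln r$. By the definition of $\rho_c$, the maximum is at most $(1-\delta)\ln m$.

The deviations of the sizes of $z$ from the given sizes lie in $\{-1,0,1\}$ and sum to zero. So there are disjoint sets $\mathcal K_1,\mathcal K_2$ of $\lfloor r/4\rfloor$ labels each, with nonnegative and nonpositive deviations respectively. Moving one row from a cluster in $\mathcal K_1$ to a cluster in $\mathcal K_2$ gives a member of $\mathcal Z$.

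Let $z(i)\in\mathcal K_1$. Apply the inequality $\mathbb P(N>0)\ge(\mathbb EN)^2/\mathbb EN^2$ to $N=\sum_{k'\in\mathcal K_2}\mathbf 1_{A_{i,k'}}$. By (8),

$$\mathbb P\Big(\bigcup_{k'\in\mathcal K_2}A_{i,k'}\Big)\ge e^{-\nu(\kappa(s)-sJ)-o(\nu)}\min\{1,re^{-\nu J}\}.$$

By optimality of $s$, one of the following holds:

* $\nu J=\ln r$;
* $s=1$ and $\nu J\ge\ln r$;
* $s=0$ and $\nu J\le\ln r$.

In each case the lower bound equals $e^{-(\nu\kappa(s)-s\ln r)-o(\nu)}$, which is at least $m^{-1+\delta-o(1)}$. There are $\Omega(m)$ independent rows with labels in $\mathcal K_1$. W.h.p. at least $m^{\delta/2}$ of them admit such a move.

### Conclusion

In both settings, w.h.p. there are at least $m^{\delta/2}$ other members of $\mathcal Z$, each with likelihood at least $m^{-o(1)}$ times that of $z$. So the posterior probability of the true labeling tends to zero in probability. For every estimator and every $\zeta>0$,

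$$\mathbb P(\hat z=z)\le\zeta+\mathbb P(\text{the posterior probability of }z\text{ exceeds }\zeta)=\zeta+o(1).$$

The row words are distinct, so $X$, $B$ and $w$ determine $z$. Hence recovery of $X$ is impossible.

Suppose also that $\lambda\to\infty$. Given the row partition, $B$ and $w$, assign each part the label of highest score. By (1) and (2), this recovers $z$ except with probability $r^2e^{-\kappa_1\lambda t/L}=o(1)$. Hence recovery of the row partition is impossible too. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Let $S_{\min}$ and $S_{\max}$ be the smallest and largest block sizes. The equation defining $\theta$ gives $\theta S_{\max}\ge\ln(rt)$. Hence $\theta S_{\min}\ge L^{-4}\ln(rt)\to\infty$.

The Chernoff bound for maximum-likelihood decoding gives $e(S)\le qe^{-IS}$. If $I\ge(1+\delta)\theta$, then

$$\sum_{k,l}e(m_kn_l)\le qe^{-\delta\theta S_{\min}}\to0,$$

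so $P_{\rm or}\to1$. Since $I$ is bounded, $I=O(\rho)$, and therefore $\lambda\ge\rho S_{\min}\to\infty$. Theorem 1(1) gives achievability.

For the converse put $\zeta=\delta(1-\chi)/2$. Chernoff's theorem [15, §11.9] says that the Bayes error exponent of a binary test is the Chernoff information. Apply it to a pair of symbols attaining $\chi$. It gives a constant $c>0$ such that the Bayes error from $j$ unerased observations is at least $c((1-\zeta)\chi)^j$ for all $j\ge0$. Averaging over $j$,

$$e(S)\ge c\big(1-\rho+\rho(1-\zeta)\chi\big)^S\ge c\,e^{-IS}(1-\rho\zeta)^S\ge c\,e^{-(1+\delta)IS}.$$

The last step uses $1-\rho\zeta\ge e^{-2\rho\zeta}$ and $I\ge\rho(1-\chi)$.

If $I\le(1-\delta)\theta$, it follows that $\sum e(m_kn_l)\ge ce^{\delta^2\theta S_{\min}}\to\infty$. Thus $P_{\rm or}\to0$, and even the oracle fails. The remaining case is Theorem 1(2). ∎

**Proof of Corollary 3.** By Theorem 1(1), the optimal probability is $(1-e(S))^{rt}+o(1)$. Let $\Sigma$ be the number of correct observations in a block minus the number of incorrect ones. Then $e(S)=\mathbb P(\Sigma<0)+\frac12\mathbb P(\Sigma=0)$.

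Let $\widetilde\Sigma$ be a sum of $S$ independent steps equal to $-1,0,1$ with probabilities $v/2,\,1-v,\,v/2$. Comparing the probabilities of individual steps gives

$$\mathbb P(\Sigma=-k)=p_1^S\,b_p^k\,\mathbb P(\widetilde\Sigma=-k).$$

By Fourier inversion,

$$\mathbb P(\widetilde\Sigma=-k)=\frac1{2\pi}\int_{-\pi}^{\pi}(1-v+v\cos x)^S\cos(kx)\,dx.$$

Here $vS\to\infty$. Also $v$ is bounded away from 1, so $|1-v+v\cos x|\le e^{-cvx^2}$ on $[-\pi,\pi]$ for some $c>0$. The probability is therefore $O((vS)^{-1/2})$ uniformly in $k$. After rescaling $x$ by $\sqrt{vS}$, dominated convergence shows that it is asymptotic to $(2\pi vS)^{-1/2}$ for each fixed $k$. Summing over $k$,

$$e(S)\sim\frac{p_1^S}{\sqrt{2\pi vS}}\Big(\frac12+\frac{b_p}{1-b_p}\Big).$$

This proves the formula. Substituting $rt=mn/S$ gives the stated location of the transition. ∎

## 7. Proof of Theorem 4

Choose an output $y_0$ for which $f(\alpha)=W(y_0|\alpha)$ is not constant, and put $\sigma^2=\operatorname{Var}_Qf>0$. Let $U_{ij}=\mathbf 1\{Y_{ij}=y_0\}/\rho$. Given $B$, its mean is $\Theta_{ij}=f(X_{ij})\in[0,1]$. Below, $c$ and $C$ are positive constants independent of $C_0$. By symmetry it suffices to recover the row partition.

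**Case (b).** Apply Hoeffding's inequality as in Lemma 1. W.h.p., for all $i\ne i'$, the quantity $\langle\Theta_i,\Theta_{i'}\rangle/n$ is within $\sigma^2/8$ of

$$(\mathbb E_Qf)^2+\sigma^2\mathbf 1\{z(i)=z(i')\}.$$

By Bernstein's inequality, $\langle U_i,U_{i'}\rangle/n$ is within $\sigma^2/8$ of $\langle\Theta_i,\Theta_{i'}\rangle/n$ except with probability $2e^{-c\rho^2n}$. For large $C_0$, thresholding these inner products recovers the partition w.h.p.

**Case (a).** We use splitting and projection as in [18], and spectral clustering with approximate $k$-means as in [19]. Two published results are needed.

* Let $Z$ be a symmetric $N\times N$ matrix whose upper-triangular entries are independent, centered and bounded by $b_0$. Suppose the variances in each row sum to at most $v_0^2$. Then $\mathbb P(\|Z\|_{\rm op}\ge Cv_0+x)\le Ne^{-x^2/(Cb_0^2)}$ [16, Corollary 3.12 and Remark 3.13].
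* Euclidean $k$-means has a polynomial-time constant-factor approximation algorithm [17].

Split the rows into two fixed halves. By Hoeffding's inequality, w.h.p. both of the following hold:

* rows of $\Theta$ with different labels have squared Euclidean distance at least $\sigma^2n$;
* columns with different labels, restricted to either half, have squared distance at least $\sigma^2m/3$.

Condition on such a $B$. Let $U^1$ and $\Theta^1$ be the restrictions to the first half.

The first cited result, applied to the symmetric dilation, gives $\|U^1-\Theta^1\|_{\rm op}^2\le C\max(m,n)/\rho$ w.h.p. Let $\widehat\Theta$ be the best approximation of $U^1$ of rank at most $\min(r,t)$. Since $\Theta^1$ also has at most this rank,

$$\|\widehat\Theta-\Theta^1\|_F^2\le8\min(r,t)\,\|U^1-\Theta^1\|_{\rm op}^2\le Cmn/C_0.$$

Cluster the columns of $\widehat\Theta$ into at most $t$ groups by approximate $t$-means. Let $\overline\Theta$ be the matrix of assigned centers. Since $\Theta^1$ has at most $t$ distinct columns, $\|\overline\Theta-\Theta^1\|_F^2\le Cmn/C_0$.

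Hence all but $Cn/C_0$ columns of $\Theta^1$ have squared distance less than $\sigma^2m/12$ from their assigned centers. Two such columns in the same group have the same true label.

Let $\Pi$ be the operator on $\mathbb R^n$ that averages over each group. It is a contraction in $\ell_1$. Outside the exceptional columns, each row $\Theta_i$ agrees with a vector in $[0,1]^n$ that is fixed by $\Pi$. So for large $C_0$,

$$\|\Pi\Theta_i-\Theta_i\|_1\le\sigma^2n/10.$$

For $i$ in the second half, $U_i$ is independent of $\Pi$. The norm $\|\Pi(U_i-\Theta_i)\|_1$ is the largest inner product of $U_i-\Theta_i$ with a sign vector that is constant on groups. There are at most $2^t$ such vectors. By Bernstein's inequality, this norm exceeds $\sigma^2n/10$ for some such $i$ with probability at most $m2^te^{-c\rho n}=o(1)$.

Now exchange the two halves and repeat. Every row $\Theta_i$ has then been estimated to within $\sigma^2n/5$ in $\ell_1$. Rows with different labels have $\ell_1$ distance at least $\sigma^2n$. Thresholding the distances between the estimates at $\sigma^2n/2$ therefore recovers the partition. ∎
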